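\documentclass[pra,amsfonts,amsmath,onecolumn]{revtex4}
\usepackage{amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Mott Fronts Driven by Losses in Cavity QED Arrays of Any Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ resonant, lossy Jaynes-Cummings cavities with $N$ excitations initially in one of them, and prove that the state conditioned on no photon emission becomes Mott insulator like. For weak hopping $J$, the cavities at distance $r$ from the initial one are filled at the time $(4r/\gamma)\ln(g/J)$, where $\gamma$ is the damping rate and $g$ the atom-cavity coupling. After averaging over parameters and time, this law holds with an error independent of $N$, so it survives the thermodynamic limit. For two cavities we obtain the negativity in closed form as $J\to0$. The critical damping, previously estimated as $\gamma_c\approx J$, is asymptotically $(12\sqrt2/\pi)(J^2/g)\ln(g/J)$, and is the first of an infinite sequence of thresholds. Both polariton branches are kept throughout.
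\end{abstract}

\maketitle

\section{Introduction}

Arrays of coupled cavities offer a setting in which light shows the Mott insulator (MI) and superfluid behavior familiar from condensed matter \cite{arrays}. Photon leakage is usually an obstacle to such states, although a photonic MI has been stabilized with an engineered reservoir \cite{ma}. Leakage also affects self-trapping in the Jaynes-Cummings dimer, where it drives a transition that has been predicted and observed \cite{dimer}.

Coto, Orszag and Eremeev \cite{coto} reported a different effect. In their quantum trajectory simulations, restricted to the lower polariton branch, losses turn the localized state $\ket{20}$ into the MI like state $\ket{11}$. The negativity has a single peak above a critical damping, which they estimated as $\gamma_c\approx J$. They found a similar behavior for three and four cavities, and suggested that it anticipates a phase transition in the thermodynamic sense. Later work has addressed the interchange of polariton branches in one and two cavities \cite{tancara}, and the conditioned spectrum of a single cavity \cite{lara}. We know of no derivation of the transition or of $\gamma_c$, and of no result on this transition for large arrays.

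A related mechanism is known for a single particle in a disordered non-Hermitian lattice. There, an exponentially small but long-lived component overtakes the rest of the wave and produces a jump \cite{jumps}. It is also known that conditioning allows many-body correlations to outrun the Lieb-Robinson bound \cite{ashida}. To turn such a picture into a proof for a large interacting array, one must show that the long-lived component, a sum over a huge number of paths with complex weights, does not cancel.

In this work, we prove the transition for every connected array and find when each cavity is filled. We then control the cancellations uniformly in $N$, which gives a propagating Mott front in the thermodynamic limit. Finally, we derive the critical damping and show that it is not linear in $J$. All of this concerns the state conditioned on no emission. We show that this restriction is necessary, since in the unconditioned dimer the MI population never exceeds order $J^2/g^2$.

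Section II sets up the conditioned dynamics and a basic estimate. Section III treats finite arrays, the thermodynamic limit and the critical damping, in that order. Section IV discusses the scope of the results.

\section{Polaritons in the absence of emission}

We place $N\ge2$ cavities on the vertices of a connected graph, each with at most $D$ neighbors. At zero detuning, in the rotating frame and in units $g=1$,
\begin{equation}
H=-K+JV,\qquad K=\sum_j(a_j^\dagger\sigma_j+\sigma_j^\dagger a_j),\qquad V=\sum_{i\sim j}a_i^\dagger a_j ,
\end{equation}
where $\sigma_j=\ket{g}_j\bra{e}$ and the last sum runs over ordered pairs of neighbors. For a chain this is the Hamiltonian of \cite{coto}, after $\ket e\to-\ket e$. The polaritons $\ket{n\mp}=(\ket{n,g}\pm\ket{n-1,e})/\sqrt2$ have energies $\mp\sqrt n$. We call a set of values $\bn=(n_j)$ of $n_j=a_j^\dagger a_j+\sigma_j^\dagger\sigma_j$ a \emph{configuration}, and denote by $\cO(\bn)$ its number of occupied cavities. The MI like configuration is $(1,\dots,1)$.

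The initial state $\psi_0$ is $\ket{N-}$ in one cavity $o$ and the vacuum elsewhere. Let $d_j$ be the distance from $o$ to $j$, and $R=\max_jd_j$.

Losses are described by the Lindblad operators $\sqrt\gamma\,a_j$, with $\gamma<1$. Since each jump removes an excitation, the $N$-excitation block of the density matrix is exactly $e^{-N\gamma t}\ket{\psi(t)}\bra{\psi(t)}$, where \cite{plenio}
\begin{equation}
\psi(t)=e^{At}\psi_0,\qquad A=A_0-iJV,\qquad A_0=iK+\frac\gamma2N_e,\qquad N_e=\sum_j\sigma_j^\dagger\sigma_j .
\end{equation}
The probability of no emission is $P_0(t)=e^{-N\gamma t}\|\psi(t)\|^2$, and the conditioned state is $\psi/\|\psi\|$. Note that $\|\psi\|\ge1$, because $A+A^\dagger\ge0$.

It is useful to introduce the time $s=\gamma t$ and write $tA_0=sY(i/\gamma)$, with $Y(\zeta)=\zeta K+N_e/2$. We allow any complex $\zeta$ with $|\zeta|\ge1$ and $\re\zeta\ge0$. In the basis $\ket{n,g},\ket{n-1,e}$ of one cavity, $Y$ has eigenvalues $\frac14\pm q_n$ and eigenvectors $(1,\epsilon\pm\sqrt{1+\epsilon^2})$, where
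\begin{equation}\label{qn}
q_n=\zeta\sqrt n\,\sqrt{1+\epsilon^2},\qquad \epsilon=\frac1{4\zeta\sqrt n},\qquad|\epsilon|\le\frac14 .
\end{equation}
The matrices of eigenvectors and their inverses therefore have norms bounded by an absolute constant $\kappa\ge1$. Also $\re q_n\ge0$. Indeed, for $\re\zeta>0$ the number $q_n^2=n\zeta^2+\frac1{16}$ avoids $(-\infty,0]$, so $\re q_n$ keeps the sign it has for real $\zeta$.

We put $\lambda_n=\frac14+q_n$ and $\lambda_0=0$. At the physical value $\zeta=i/\gamma$ every $q_n$ is imaginary. Thus \emph{each occupied cavity amplifies $\psi$ at the rate $\gamma/4$, whatever its occupation and branch}. This is the origin of the transition.

Our basic estimate uses exponential weights, as in \cite{combes}. Let $V_+$ be the part of $V$ that moves a photon one step farther from $o$.

\medskip
\noindent\textbf{Lemma.} \emph{Let $\partial_s\varphi=(Y+bW)\varphi$, where $b\in\mathbb C$ and $W$ is $V$ or $V_+$, possibly restricted to a set of configurations. On that set, let the real function $\Phi(s,\bn)$ be Lipschitz in $s$, change by at most $\mu$ in one hop, and satisfy $\partial_s\Phi\ge\sum_j\re\lambda_{n_j}$. Then, for $s\ge s_0$ and with $C$ depending only on $D$,}
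\begin{equation}\label{lemma}
\|e^{-\Phi(s)}\varphi(s)\|\le\exp\!\big[CN\big(1+|b|e^\mu(s-s_0)\big)\big]\,\|e^{-\Phi(s_0)}\varphi(s_0)\| .
\end{equation}

To prove it, let $S$ be the tensor product of the eigenvector matrices. It preserves configurations and obeys $\|S^{\pm1}\|\le\kappa^N$. Put $\xi=e^{-\Phi}S^{-1}\varphi$. The diagonal operator $S^{-1}YS-\partial_s\Phi$ cannot increase $\|\xi\|$. The transformed hop $T_{ij}=e^{-\Phi}S^{-1}a_i^\dagger a_jSe^{\Phi}$ maps a configuration $\bn$ to a single configuration $\bn'$, with norm at most $\kappa^4e^\mu\sqrt{n_jn'_i}$. Hence
\[
|\langle\xi,T_{ij}\xi\rangle|\le\tfrac12\kappa^4e^\mu\langle\xi,(n_i+n_j)\xi\rangle .
\]
Summing over neighbors gives $\partial_s\ln\|\xi\|\le\kappa^4DN|b|e^\mu$, and Eq.~(\ref{lemma}) follows.

\section{Results}

\subsection{Self-Trapping in a finite array}

Filling a cavity at distance $r$ costs a factor $J^r$ in amplitude and gains a factor $e^{\gamma t/4}$. The two balance at
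\begin{equation}
t_r=\frac{4rL}{\gamma},\qquad L=\ln\frac1J .
\end{equation}
Let $\bn^{(r)}$ have one excitation in each cavity with $1\le d_j\le r$ and all the others in $o$. Then $\bn^{(R)}$ is the MI like configuration. We set $t_{R+1}=\infty$.

\medskip
\noindent\textbf{Result 1.} \emph{Fix the array, and fix $\gamma\in(0,1)$ outside a finite set that depends on the array. There is a constant $C$ such that, for small $J$, $0\le r\le R$ and $t_r\le t\le t_{r+1}$, the conditioned state satisfies}
\begin{equation}\label{res1}
1-\mathrm{Prob}(\bn^{(r)})\le C\left[e^{-\gamma(t-t_r)/3}+e^{-\gamma(t_{r+1}-t)/3}+J^2L^2\right].
\end{equation}

The array is thus filled in $R$ steps, each of width $O(1/\gamma)$, separated by the much longer time $4L/\gamma$. For a chain excited at one end, the MI appears at $4(N-1)L/\gamma$. This agrees with the later arrival seen in \cite{coto} for $N=3,4$.

For the proof, let $M_k$ be the sum of the $k$ smallest distances $d_j$, including $d_o=0$. A configuration with $k$ occupied cavities has $\sum_jd_jn_j\ge M_k$, and a hop changes this sum by at most one. If $k=k_r$, the number of cavities with $d_j\le r$, equality holds only for $\bn^{(r)}$.

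Let $P_k$ be the spectral projector of $A$ on the eigenvalues whose real part tends to $\gamma k/4$ as $J\to0$. With $G=(z-A_0)^{-1}$,
\begin{equation}
P_k\psi_0=\sum_{m\ge0}(-iJ)^m\oint\frac{dz}{2\pi i}\,G\,(VG)^m\psi_0 .
\end{equation}
A sequence of hops contributes only if it visits a configuration with $k$ occupied cavities, since otherwise there is no pole inside the contour. Hence $\|P_k\psi_0\|\le CJ^{M_k}$. For $k=k_r$, the coefficient of $J^{M_k}$ lies in the configuration $\bn^{(r)}$.

We must check that this coefficient is not zero. Let $\bra\phi$ be the left eigenvector of $A_0$ in $\bn^{(r)}$ with all cavities in the lower branch, and let $z_*$ be its eigenvalue. Up to a phase, the corresponding component of the coefficient is
\begin{equation}\label{coef}
\bra\phi\,[V_+(z_*-A_0)^{-1}]^{M_k}\ket{\psi_0},
\end{equation}
where only the paths leading to $\bn^{(r)}$ are kept. Before the last hop, these paths have fewer than $k$ occupied cavities and $n_o\ge N-k+1$. Therefore
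\[
\sum_j\sqrt{n_j}\le N-n_o+\sqrt{n_o}\le K_*\equiv k-1+\sqrt{N-k+1},
\]
and at least one of the two inequalities is strict. The denominators in Eq.~(\ref{coef}) thus vanish neither for $\gamma>0$ nor at $\gamma=0$, so the expression is analytic on $0\le\gamma\le1$.

At $\gamma=0$ the resolvent is $-i(K_*-K)^{-1}=-i\sum_{m\ge0}K^m/K_*^{m+1}$. In the Fock basis, this sum has nonnegative entries and a positive diagonal. The entries of $V_+$, $\phi$ and $\psi_0$ are also nonnegative, and paths with all atoms in the ground state contribute. So Eq.~(\ref{coef}) is nonzero at $\gamma=0$ and has finitely many zeros in $[0,1]$. We exclude these zeros.

By analytic perturbation theory \cite{kato}, a similarity transformation $1+O(J)$ maps each $P_k$ to its value at $J=0$, and maps $A$ to a block diagonal operator $A_0+O(J)$. Since $A_0$ is diagonalizable, $\psi_k=e^{At}P_k\psi_0$ satisfies
\[
\|\psi_k\|\le CJ^{M_k}e^{(\gamma k/4+CJ)t},\qquad
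\|\psi_{k_r}\|\ge C^{-1}J^{M_{k_r}}e^{(\gamma k_r/4-CJ)t}.
\]
Now $M_k-M_{k_r}\ge(r+1)(k-k_r)$ for $k>k_r$, and $M_{k_r}-M_k\le r(k_r-k)$ for $k<k_r$. For small $J$, the ratio $\|\psi_k\|/\|\psi_{k_r}\|$ is then at most $Ce^{-\gamma(t_{r+1}-t)/4}$ in the first case and $Ce^{-\gamma(t-t_r)/5}$ in the second.

For $r<R$, Duhamel's formula shows that the relative amplitude of $\psi_{k_r}$ outside $\bn^{(r)}$ is $O(J+Jt)=O(JL)$. For $r=R$ it is $O(J)$ at all times, because $P_N$ is within $O(J)$ of the projector on $\bn^{(R)}$. Squaring these amplitudes proves Eq.~(\ref{res1}). The same bounds give the cost of conditioning: $P_0(t_R)$ is of order $J^{2(NR+M_N)}$.

\subsection{Self-Trapping in the thermodynamic limit}

The previous argument requires $J$ to be small depending on $N$. We now remove this restriction, at the price of averaging over the parameters.

Fix $0<\gamma_1<\gamma_2<1$ and $J_0\le e^{-3}$. In this subsection $L=\ln(1/J_0)$. An overline denotes the uniform average over $J\in[J_0,2J_0]$ and $\gamma\in[\gamma_1,\gamma_2]$ at fixed $s=\gamma t$. Let $\nu_j(s)$ be the conditioned probability that cavity $j$ is occupied, and define
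\begin{equation}
\ell(s)=\ln\|\psi\|,\qquad F(s)=\sum_j\Big(\frac s4-Ld_j\Big)_+,\qquad \cE(s)=N\Big(R\ln L+\frac sL\Big),
\end{equation}
where $x_+=\max(x,0)$. Let $B_s=\{j:4Ld_j<s\}$ be the region behind the front.

\medskip
\noindent\textbf{Result 2.} \emph{There is a constant $C$, depending only on $D$, $\gamma_1$ and $\gamma_2$, such that for every array, every $s\ge0$ and every $T\ge4RL$,}
\begin{gather}
\overline{|\ell(s)-F(s)|}\le C\cE(s),\label{res2a}\\
\frac1{NT}\int_0^Tds\,\sum_j\overline{\big|\nu_j(s)-\mathbf 1_{B_s}(j)\big|}\le C\sqrt{\frac{\ln L}L}.\label{res2b}
\end{gather}

Equation (\ref{res2b}) describes a front moving at the speed $\gamma/4L$, with occupied cavities behind it and empty ones ahead. For $s>4RL$ the region $B_s$ is the whole array. This is MI order, since the number of cavities with $n_j\ne1$ is at most twice the number of empty ones.

Equation (\ref{res2a}) determines the emission statistics through $\ln P_0=2\ell-Ns$. For a chain excited at one end, put $x=s/(4LN)$. As $N\to\infty$ and $J_0\to0$, \emph{in either order}, we have in the mean
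\begin{equation}\label{chain}
\frac{\ell}{LN^2}\longrightarrow
\begin{cases}x^2/2,&x\le1,\\ x-1/2,&x\ge1.\end{cases}
\end{equation}
The second derivative jumps when the MI is completed. Such a singularity in time of a rate function is the usual signature of a dynamical phase transition \cite{heyl}. For a complete binary tree excited at the root, most cavities have $d_j/R\to1$. In that case it is the first derivative that jumps.

We prove Result 2 in four steps.

\emph{(i) Upper bound.} Let $J$ be complex, with $|J|\le3J_0$. We apply the Lemma with $b=-iJ/\gamma$, $\mu=L-\ln L$ and
\[
\Phi=\sum_j\Big(\frac s4-\mu d_j\Big)_+-Q_s,\qquad Q_s=\sum_j\Big(\mu d_j-\frac s4\Big)_+n_j .
\]
Each cavity contributes either $1/4$ or $n_j/4$ to $\partial_s\Phi$, so $\partial_s\Phi\ge\cO/4$ as required. Also $\Phi=0$ on the initial state, and $|b|e^\mu\le C/L$. Replacing $\mu$ by $L$ in the first sum changes it by at most $NR\ln L$. We obtain
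\begin{equation}\label{upper}
\ell(s)\le\ln\|e^{Q_s}\psi\|\le F(s)+C\cE(s).
\end{equation}
It remains to bound $\overline\ell$ from below. For $s<R$ this is immediate, since $\ell\ge0$ and $F\le\cE$. We assume $s\ge R$ in the next two steps.

\emph{(ii) The leading Taylor coefficient.} Put $k=|B_s|$ and $M=\sum_{j\in B_s}d_j\le NR$, so that $F=ks/4-LM$. Let $\ket *$ be the Fock state with all atoms in the ground state, one photon in each cavity of $B_s\setminus\{o\}$, and $N-k+1$ photons in $o$. Reaching it takes at least $M$ hops. Hence $\langle*|\psi\rangle=J^Mh(J)$ with $h$ entire, and
\begin{equation}
h(0)=(-it)^Mf(i/\gamma),\qquad f(\zeta)=\bra*e^{sY(\zeta)+V_+}\ket{\psi_0}.
\end{equation}
Only configurations with $n_o\ge N-k+1$ contribute to the entire function $f$. Replacing $V_+$ by $RV_+$ multiplies it by $R^M$.

By Eq.~(\ref{qn}), $|q_n-\zeta\sqrt n|\le\frac1{16}$. For $n\ge1$ this gives
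\[
\re(\lambda_{n+1}-\lambda_n)\le\re\zeta+\tfrac18\le\re q_1+\tfrac3{16}\le\re\lambda_1 .
\]
Consequently, all contributing configurations satisfy
\[
\sum_j\re\lambda_{n_j}\le\re\Lambda,\qquad\Lambda(\zeta)=(k-1)\lambda_1+\lambda_{N-k+1}.
\]
The Lemma, with $b=R/s$, $\mu=0$ and $\Phi$ growing at the constant rate $\re\Lambda$, yields
\begin{equation}\label{fup}
\ln|R^Mf(\zeta)e^{-s\Lambda(\zeta)}|\le CNR\qquad(|\zeta|\ge1,\ \re\zeta\ge0).
\end{equation}

At the unphysical point $\zeta=2$ there are no cancellations, because $Y$ and $V_+$ have nonnegative entries in the Fock basis. With $\alpha=1/L$ we have, entry by entry,
\[
e^{sY+V_+}=e^{(1-\alpha)(sY+V_+)}e^{\alpha(sY+V_+)}\ge e^{(1-\alpha)sY}e^{\alpha V_+}.
\]
The operator $e^{\alpha V_+}$ turns $a_o^\dagger$ into $\sum_jm_j\alpha^{d_j}a_j^\dagger/d_j!$, where $m_j\ge1$ counts the shortest paths to $j$. Therefore $\bra*e^{\alpha V_+}\ket{\psi_0}\ge(\alpha/R)^M/\sqrt2$.

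Next, each block of $Y(2)$ is real symmetric, and its top eigenvector has weight larger than $1/3$ on $\ket{n,g}$. So $\bra*e^{(1-\alpha)sY}\ket*\ge3^{-k}e^{(1-\alpha)s\Lambda(2)}$. Using $\Lambda(2)\le3N$, we find
\begin{equation}\label{flow}
\ln|R^Mf(2)e^{-s\Lambda(2)}|\ge-C\cE .
\end{equation}

\emph{(iii) Return to physical parameters.} Here we use subharmonicity, in the spirit of Herman's lower bound on Lyapunov exponents \cite{herman}. Let $u$ be the logarithm of the modulus of a function analytic near the closure of a bounded, simply connected domain, and let $u\le0$ there. Then $u(z_0)\le\int u\,d\omega$, where $\omega$ is the harmonic measure seen from an interior point $z_0$ \cite{ransford}. On a closed segment $I$ strictly inside a straight part of the boundary, $\omega$ has a continuous positive density. Hence
\begin{equation}\label{harm}
\frac1{|I|}\int_I|u|\le C|u(z_0)|,
\end{equation}
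where $C$ depends only on the geometry and is invariant under dilations.

We first use the half annulus $\re\zeta>0$, $1<|\zeta|<2+1/\gamma_1$, with $z_0=2$ and $I=i[1/\gamma_2,1/\gamma_1]$. For $u$ we take the left side of Eq.~(\ref{fup}) minus its upper bound. Equation (\ref{flow}) gives $|u(2)|\le C\cE$. On $I$ we have $\re\Lambda=k/4$, and $t\ge R$. Thus Eq.~(\ref{harm}) implies
\begin{equation}\label{h0}
\overline{\ln|h(0)|}\ge ks/4-C\cE .
\end{equation}

We now fix $\gamma$ and vary $J$. On the circle $|J|=3J_0$, Eq.~(\ref{upper}) gives $\ln|h|\le ks/4+C\cE$. By the maximum principle, the same holds inside. We apply Eq.~(\ref{harm}) to $u=\ln|h|-ks/4-C\cE$ on this disk slit along $[J_0/2,3J_0]$, with $z_0=0$ and $I=[J_0,2J_0]$. Averaging over $\gamma$ and using Eq.~(\ref{h0}), we obtain $\overline{\ln|h(J)|}\ge ks/4-C\cE$.

On $I$ we have $\ell\ge\ln|h|-LM$, so $\overline\ell\ge F-C\cE$. Together with Eq.~(\ref{upper}), this proves Eq.~(\ref{res2a}).

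\emph{(iv) Occupations.} Write $\langle\cdot\rangle_s$ for averages in the conditioned state, and $\delta=\sqrt{\ln L/L}$. We first consider the cavities ahead of the front, which exist only for $s\le4RL$. By Jensen's inequality, $\langle Q_s\rangle_s\le\ln\|e^{Q_s}\psi\|-\ell$. Equations (\ref{upper}) and (\ref{res2a}) then give $\overline{\langle Q_s\rangle_s}\le CNR\ln L$.

A cavity with $Ld_j-s/4\ge2\delta RL$ has weight at least $\delta RL$ in $Q_s$. The total mean occupation of such cavities is therefore at most $CN\delta$. Each cavity lies in the remaining shell, $0\le Ld_j-s/4<2\delta RL$, during a time at most $8\delta RL\le2\delta T$. Hence
\begin{equation}\label{ahead}
\int_0^Tds\sum_{j\notin B_s}\overline{\nu_j}\le CNT\delta .
\end{equation}

Next, let $\theta=\sqrt L$, and set $\ell=0$ at negative times. We apply the Lemma from $s_0=(s-4\theta)_+$ to $s$, with $\Phi(s')=(s'-s_0)\cO/4$ and $\mu=\theta$. Since $J_0\theta e^\theta$ is bounded, $\|e^{-\theta\cO}\psi\|\le e^{CN+\ell(s-4\theta)}$ at time $s$. Jensen's inequality gives
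\[
\theta\langle\cO\rangle_s\ge\ell(s)-\ell(s-4\theta)-CN .
\]
On integrating over $[0,T]$, the difference telescopes to $\int_{T-4\theta}^T\ell\,ds$. In that interval $\overline\ell\ge F(T)-N\theta-C\cE(T)$. Using $4F(T)=\int_0^T|B_s|\,ds$ and $T\ge4RL$, we get
\begin{equation}\label{behind}
\int_0^Tds\,\big(|B_s|-\overline{\langle\cO\rangle_s}\big)\le CNT/\sqrt L .
\end{equation}
Finally, $\sum_j|\nu_j-\mathbf 1_{B_s}(j)|=|B_s|-\langle\cO\rangle_s+2\sum_{j\notin B_s}\nu_j$. Equations (\ref{ahead}) and (\ref{behind}) then prove Eq.~(\ref{res2b}).

\subsection{Critical damping witnessed by the Negativity}

We now take two cavities and let $\gamma$ be small as well, so that the exchange $\ket{20}\leftrightarrow\ket{02}$ competes with the transition. Let $P_{20}$, $P_{02}$ and $P_{11}$ be the conditioned probabilities of the three configurations. Let $\cN=(\|\rho^{T_1}\|_1-1)/2$ be the negativity between the cavities \cite{vidal}. With $L=\ln(1/J)$ again, we define
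\begin{equation}
\Omega=\frac{3\sqrt2}4J^2,\qquad t_*=\frac2\gamma\ln\frac2{5J^2},\qquad p(t)=\frac1{1+e^{-\gamma(t-t_*)/2}} .
\end{equation}

\noindent\textbf{Result 3.} \emph{Let $J,\gamma\to0$ with $\gamma\ge J^3$. Uniformly for $0\le t\le2t_*$, and up to errors $O(\gamma+JL)$,}
\begin{gather}
P_{20}=(1-p)\cos^2\Omega t,\qquad P_{02}=(1-p)\sin^2\Omega t,\qquad P_{11}=p,\label{pops}\\
\cN=\frac12\Big[\sqrt{1-p}\,\big(|\cos\Omega t|+|\sin\Omega t|\big)+\sqrt{11p/10}\,\Big]^2-\frac12 .\label{neg}
\end{gather}
\emph{In contrast, the unconditioned probability of the MI like configuration is at most $CJ^2$, for all $t\ge0$ and $0\le\gamma<1$.}
\medskip

To derive this, put $\omega_n=\sqrt{n-\gamma^2/16}$. The eigenvalues of $A_0$ are $\gamma/4\pm i\omega_2$, each twice, on the configurations $(2,0)$ and $(0,2)$. On $(1,1)$ they are $\gamma/2\pm2i\omega_1$ and, twice, $\gamma/2$. These five groups remain separated for $0\le\gamma\le1$, so $A$ can be block diagonalized analytically in $J$ and $\gamma$ \cite{kato}.

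The parity $(-1)^{n_1}$ is constant on each group and reverses the sign of $V$, so each block is even in $J$. A block thus equals its unperturbed eigenvalue, plus $-i$ times the usual second order Hamiltonian at $\gamma=0$, plus $O(J^2\gamma+J^4)$. For $t\le2t_*$, the last term produces a relative error $O(JL)$.

With $c_\pm=(\sqrt2\pm1)/2$, we have
\[
a\ket{2\mp}=c_\pm\ket{1-}+c_\mp\ket{1+},\qquad a^\dagger\ket0=(\ket{1-}+\ket{1+})/\sqrt2 .
\]
Write $\ket{uv}$ for $\ket{1u,1v}$, whose energy $E_{uv}$ is $-2$, $0$ or $2$. The component of $\psi_0$ in the three MI blocks is $J[\chi+O(\gamma+J)]$, where
\begin{equation}\label{chi}
\chi=\sum_{u,v}\ket{uv}\frac{\bra{uv}V\ket{2-,0}}{E_{uv}+\sqrt2}
=\frac{-(3+2\sqrt2)\ket{--}+(\sqrt2+1)\ket{-+}+(\sqrt2-1)\ket{+-}+(3-2\sqrt2)\ket{++}}4 .
\end{equation}
Its squared norm is $5/2$, and its $2\times2$ matrix of coefficients has determinant $-1/8$. The sum of the Schmidt coefficients of $\chi/\|\chi\|$ is therefore $\sqrt{11/10}$.

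At second order, $\ket{2-,0}$ and $\ket{0,2-}$ have equal shifts. They are coupled by
\[
\frac{J^2}2\left[\frac{c_+^2}{2-\sqrt2}-\frac{2c_+c_-}{\sqrt2}-\frac{c_-^2}{2+\sqrt2}\right]=\Omega .
\]
The states $\ket{--}$ and $\ket{++}$ are shifted by $-\frac52J^2$ and $+\frac52J^2$. In the block spanned by $\ket{-+}$ and $\ket{+-}$, the contributions of the intermediate energies $\pm\sqrt2$ cancel. So $\chi$ evolves only by a product of local unitaries, into some $\chi(t)$. Up to a relative error $O(\gamma+JL)$ and a global factor,
\[
\psi(t)=\cos\Omega t\,\ket{2-,0}-i\sin\Omega t\,\ket{0,2-}+Je^{\gamma t/4}e^{i\vartheta(t)}\chi(t),
\]
with $\vartheta$ real. Normalizing gives Eq.~(\ref{pops}). The three terms have orthogonal supports in each cavity, so together they provide the Schmidt decomposition. For a pure state, $2\cN+1$ is the square of the sum of the Schmidt coefficients, which gives Eq.~(\ref{neg}).

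For the last assertion, let $\Pi$ project on the configuration $(1,1)$, and let $P=\Pi+O(J)$ be the spectral projector on the three MI blocks. The contraction $U=e^{(A-\gamma)t}$ commutes with $P$, and $\Pi\psi_0=0$. The square root of the unconditioned probability is then
\[
\|\Pi U\psi_0\|\le\|(\Pi-P)U\psi_0\|+\|U(P-\Pi)\psi_0\|=O(J).
\]
This completes the proof. A large MI population, as reported in \cite{coto}, can thus arise in this model only after conditioning.

We can now count the peaks of the negativity on $[0,2t_*]$. The error term may contain small, fast ripples. We therefore count only the peaks whose rise and fall exceed a fixed resolution, and send the resolution to zero after $J$.

Suppose that $\Omega t_*\to\Theta<\infty$. The change of $p$ from $0$ to $1$ takes a time of order $1/\gamma$, during which $\Omega t$ changes by $O(1/L)$. Up to a reparametrization of time, Eq.~(\ref{neg}) then converges uniformly to a curve made of two pieces.

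In the first piece $p=0$, and $\cN=\frac12|\sin2\Omega t|$ for $0\le\Omega t\le\Theta$. In the second, $\Omega t=\Theta$ is frozen while $p$ goes from $0$ to $1$. There $\cN$ rises to a single maximum and then falls to $1/20$. By the Cauchy-Schwarz inequality, the maximum is
\begin{equation}\label{peak}
\cN_{\rm peak}=\frac{11}{20}+\frac12|\sin2\Theta| .
\end{equation}
The number of peaks is thus one plus the number of integers $m\ge0$ with $(2m+1)\pi/4<\Theta$. There is a single peak if and only if $\Theta\le\pi/4$. Restoring $g$, the critical damping is
\begin{equation}\label{gc}
\gamma_c=\frac{12\sqrt2}{\pi}\,\frac{J^2}{g}\,\ln\frac gJ\;\big[1+o(1)\big],\qquad J/g\to0 .
\end{equation}
Further peaks appear at $\gamma_c/3,\gamma_c/5,\dots$ Within the single peak region, Eq.~(\ref{peak}) is largest at $\gamma_c$, where it equals $21/20$. The two criteria used in \cite{coto}, a single peak and a peak of maximal height, therefore select the same threshold.

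Equation (\ref{gc}) shows that $\gamma_c/J\to0$. At $J=0.06g$, one of the values studied in \cite{coto}, its leading term is $0.055g$. It is then natural that a linear estimate worked in that range.

The different scaling is not caused by the upper branch. Dropping that branch leaves only the first term of $\Omega$, and changes the prefactor in Eq.~(\ref{gc}) to $(10+7\sqrt2)/\pi$. The upper branch does matter for the trapped state. By Eq.~(\ref{chi}), the weight of $\ket{1-,1-}$ after the transition tends to $(17+12\sqrt2)/40\approx0.85$, and not to one, however small $J/g$ is.

\section{Conclusions}

We have proved that losses, together with the absence of detected photons, take a localized state to a Mott insulator like configuration in any connected array of resonant cavities. The mechanism is that each occupied cavity contributes the same amplification rate, so that the excitations spread behind a front of speed $\gamma/[4\ln(g/J)]$. Our estimate of this front is uniform in the number of cavities. It gives a precise form to the thermodynamic transition suggested in \cite{coto}, and shows that its order depends on the geometry. For two cavities, the linear estimate of the critical damping is replaced by Eq.~(\ref{gc}).

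These results have definite limits. They hold at zero detuning and temperature, without atomic decay. The conditioning event is rare, with a probability of order $(J/g)^6$ at the transition already for two cavities at fixed $\gamma$. For large arrays, we average over $J$ and $\gamma$, and the occupations are also averaged over time. The error then decreases only logarithmically with $J/g$, and the singularity in Eq.~(\ref{chain}) is established in the weak hopping limit. Whether the averages can be removed, and whether the singularity persists at fixed $J/g$, remain open questions.

\end{document}
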